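\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,boxed,ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\allowdisplaybreaks
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\LP}{\mathsf{LP}}
\DeclareMathOperator{\vol}{\mathsf{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Bicriteria Rounding and Integrality Gaps\\ for Unsplittable Flow on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the unsplittable flow problem on a tree, requests with demands and weights compete for the capacities of the edges, and we seek a heaviest set of requests that can be routed together. Demand matching is the case of a star. We study how the integrality gap of the natural LP relaxation depends on the size of the demands.

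We give a deterministic algorithm, built on iterative relaxation, that loses a factor of $1+\varepsilon$ in weight and exceeds each capacity by $O(\log(1/\varepsilon))$ times the largest demand. Hence, if every demand is at most a $\delta$ fraction of the capacities on its path, the gap is $1+O(\delta\log(1/\delta))$. The previous bound was $1+O(\sqrt\delta)$. Both results also hold for column-restricted packing programs over any totally unimodular matrix. By a different, greedy algorithm, we show that the gap under the no-bottleneck assumption is less than $12.22$, down from $28.855$. The same greedy rule routes all requests in at most $12$ times the optimal number of rounds.

A lower bound of $1+\delta/2$ shows that our bound for small demands is tight up to the logarithmic factor. This determines the exponent of $\delta$ in the integrality gap.
\end{abstract}

\section{Introduction}

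This paper concerns the \textsc{Unsplittable Flow on a Tree} (\textsc{UFT}) problem, which Chekuri, Mydlarz, and Shepherd \cite{CMS07} studied under the name of multicommodity demand flow. Let $T=(V,E)$ be a tree with \emph{capacities} $b:E\to\QQ_{>0}$, and let $R$ be a finite set of \emph{requests}. A request $f$ has a nonempty path $P_f\subseteq E$, a \emph{demand} $d(f)\in\QQ_{>0}$, and a \emph{weight} $w(f)\in\QQ_{\geq0}$. Let $R(e)$ be the set of requests whose paths contain the edge $e$. A set $M\subseteq R$ is \emph{feasible} if $d(M\cap R(e))\leq b(e)$ for all $e\in E$.\footnote{For a function or vector $\varphi$ and a set $S$, we abbreviate $\sum_{s\in S}\varphi(s)$ to $\varphi(S)$. We write $z^+$ for $\max\{z,0\}$.} The task is to find a feasible set of maximum weight. Its natural relaxation is
\begin{alignat}{4}
    \text{maximize} \qquad && \sum_{f\in R} x_f w(f) & \tag{UFT-LP}\label{eq:lp}\\
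    \text{subject to} \qquad && \sum_{f\in R(e)} x_f d(f) &\leq b(e) &&\qquad\forall e\in E,\notag\\
    && x_f&\in[0,1] &&\qquad\forall f\in R.\notag
\end{alignat}
A single edge gives the \textsc{Knapsack} problem, and a star gives the \textsc{Demand Matching} problem of Shepherd and Vetta \cite{SV07}.

The integrality gap of \eqref{eq:lp} is unbounded in general, even on paths \cite{CCGK07}, so one restricts the demands. An instance is \emph{$\delta$-small} if $d(f)\leq\delta b(e)$ whenever $e\in P_f$. It satisfies the \emph{no-bottleneck assumption} (NBA) if the largest demand $d_{\max}$ is at most the smallest capacity $b_{\min}$.\footnote{In \cite{PG26}, this name is used for the weaker condition that each request is feasible by itself.}

For unit demands, Chekuri, Mydlarz, and Shepherd \cite{CMS07} bounded the gap by $4$, and Harb \cite{Harb26} recently lowered this to $5/2$. K\"onemann, Parekh, and Pritchard \cite{KPP14} showed that the full LP weight can be reached by exceeding each capacity by $2$, which gives a gap of $1+O(\delta)$. General demands are usually reduced to unit demands by the grouping and scaling method of Kolliopoulos and Stein \cite{KS04}, as refined in \cite{CMS07}. This reduction is costly in both regimes. Under the NBA it loses a factor of $11.542$, so the bounds above become $46.168$ and $28.855$. For $\delta$-small instances it gives a gap of $1+O(\sqrt\delta)$, on paths as well as on trees, although the known examples only force $1+\Omega(\delta)$. This leaves two questions. At what rate does the gap tend to $1$ as $\delta\to0$? How large is it under the NBA?

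\subsection{Main Contribution}

We answer the first question up to a logarithmic factor, and we more than halve the upper bound in the second. We do not determine whether the logarithmic factor is needed, nor the exact gap under the NBA.

Our route to the first question is resource augmentation. Let $d_{\max}(e)$ be the largest demand in $R(e)$, or $0$ if $R(e)=\emptyset$. An \emph{$(\alpha,\beta)$-bicriteria approximation algorithm} finds in polynomial time a set $M\subseteq R$ whose weight is at least $1/\alpha$ times the optimum of \eqref{eq:lp}, and which satisfies $d(M\cap R(e))\leq b(e)+\beta d_{\max}(e)$ for all $e\in E$. Pan and Goemans \cite{PG26} recently studied this notion for stars, with the global maximum demand in place of $d_{\max}(e)$, and found the exact trade-off for $\beta\geq1$. For trees, grouping and scaling with classes of ratio $1+\varepsilon$ gives $(1+\varepsilon,O(1/\varepsilon))$. \Cref{tab:summary} compares our results with the best earlier bounds known to us.

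\begin{table}[ht]
    \centering
    \small
    \begin{tabular}{l|l|l|l}
        Setting & Earlier bound & This paper & Lower bound\\
        \hline\hline
        bicriteria & $(1+\varepsilon,O(1/\varepsilon))$ \cite{CMS07,KPP14} & $(1+\varepsilon,O(\log(1/\varepsilon)))$ & \\
        gap, $\delta$-small & $1+O(\sqrt\delta)$ \cite{CMS07,KPP14} & $1+O(\delta\log(1/\delta))$ & $1+\delta/2$\\
        \hline
        gap, NBA, trees & $28.855$ \cite{CMS07,Harb26} & $12.22$ & $3$ \cite{SV07}\\
        gap, NBA, paths & $11.542$ \cite{CMS07} & $6.39$ & \\
        \hline
        rounds, NBA, trees & $55$ \cite{KKW22} & $12$ & \\
        rounds, NBA, paths & $12$ \cite{KKW22} & $6$ &
    \end{tabular}
    \caption{Summary of results. An entry with two citations is obtained by combining them. The last two rows give approximation ratios for routing all requests in the fewest rounds.}
    \label{tab:summary}
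\end{table}

\subsubsection{Logarithmic Violation by Iterative Relaxation}

Our first theorem reduces the violation exponentially as a function of $1/\varepsilon$.

\begin{theorem}\label{thm:bicriteria}
    For every $\varepsilon\in(0,1/2]$, the \textsc{UFT} problem has a deterministic $(1+\varepsilon,O(\log(1/\varepsilon)))$-bicriteria approximation algorithm. It also has a deterministic $(1,O(\log|R|))$-bicriteria approximation algorithm.
\end{theorem}

We take the bicriteria question from Pan and Goemans \cite{PG26} and, like them, use iterative relaxation. They fix the integral variables and use the structure of strictly fractional extreme points to show that the remainder is, in effect, a problem without demands: a $b$-matching problem on odd cycles. Rounding this remainder costs only an additive multiple of the largest demand.

On a tree, a strictly fractional extreme point has a useful structure when all demands are equal (\Cref{lem:extreme}, due to \cite{KPP14}). That argument breaks down for unequal demands, so we create equal demands ourselves. Regard a request $f$ as carrying a flow $y_f\in[0,d(f)]$, and let $D_f$ be the largest power of $3/2$ that is at most $d(f)$. We restrict $y_f$ to one of two windows of length $D_f$:
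\begin{itemize}[itemsep=0pt]
    \item[(W1)] the lower window $[0,D_f]$, if $y_f\leq d(f)/2$;
    \item[(W2)] the upper window $[d(f)-D_f,d(f)]$, otherwise.
\end{itemize}
Among requests with the same $D_f$, moving every flow to an end of its window is a unit-demand problem. One end of the window decides the request for good. A request sent to the other end stays fractional, but is now close to the opposite decision, and it uses the opposite window next. Thus the error made in rounding a demand is corrected in later phases, whereas grouping and scaling pays for it at once. Each phase adds $O(d_{\max}(e))$ to the load of an edge $e$ and halves the bound on the weight that can still be lost.

The tree enters only through the unit-demand problem, so we prove a general reduction. Any matrix $A\in\{0,1\}^{E\times R}$ defines sets $R(e):=\{f:A_{ef}=1\}$, and with them a \emph{column-restricted packing program} whose relaxation is \eqref{eq:lp}. Call $A$ \emph{$\gamma$-roundable} if, given $F\subseteq R$, a rational $p\in[0,1]^F$, and $c\in\QQ_{\geq0}^F$, one can find in polynomial time a set $S\subseteq F$ with
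\begin{equation}\label{eq:roundable}
    c(S)\geq c^\T p\qquad\text{and}\qquad |S\cap R(e)|\leq p(F\cap R(e))+\gamma\quad\forall e\in E.
\end{equation}

\begin{theorem}\label{thm:general}
    Let $A$ be $\gamma$-roundable. Given $d$, $w$, a rational $x\in[0,1]^R$, and an integer $t\geq1$, one can find, in time polynomial in $t$ and the input size, a set $M\subseteq R$ such that $w(M)\geq(1-2^{1-t})\,w^\T x$ and
    $$ d(M\cap R(e))\leq\sum_{f\in R(e)}x_fd(f)+3\gamma t\cdot d_{\max}(e)\qquad\forall e\in E. $$
\end{theorem}

The matrix of a \textsc{UFT} instance is $3$-roundable, and a totally unimodular matrix is $1$-roundable (\cref{sec:unit}).

\subsubsection{The Integrality Gap for Small Demands}

When the demands are small, scaling down the fractional solution absorbs the violation.

\begin{theorem}\label{thm:small}
    Let $\delta\in(0,1/2]$ and $t:=\lceil\log_2(1/\delta)\rceil+1$. For a $\delta$-small \textsc{UFT} instance, one can find in polynomial time a feasible set whose weight is at least $1-(9t+1)\delta$ times the optimum of \eqref{eq:lp}. For a $\delta$-small column-restricted packing program with a totally unimodular matrix, the same holds with $1-(3t+1)\delta$. In both cases the integrality gap is $1+O(\delta\log(1/\delta))$ as $\delta\to0$.
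\end{theorem}

The theorem does not require the NBA. A simple family of stars shows that its exponent is optimal.

\begin{theorem}\label{thm:tight}
    For every $\delta\in(0,1]$, the integrality gap of \eqref{eq:lp} over $\delta$-small \textsc{UFT} instances is at least $1+\delta/2$.
\end{theorem}

\subsubsection{A Greedy Algorithm under the No-Bottleneck Assumption}

\Cref{thm:small} says nothing when demands are comparable to capacities. For that range we use a different algorithm, which does not group the demands at all.

\begin{theorem}\label{thm:nba}
    For a \textsc{UFT} instance satisfying the NBA, one can find in polynomial time a feasible set whose weight is at least $1/\alpha$ times the optimum of \eqref{eq:lp}, where $\alpha:=11+3\ln(3/2)<12.22$. If the tree is a path, one can take $\alpha:=5+2\ln2<6.39$.
\end{theorem}

The same algorithm applies to the problem of partitioning $R$ into as few feasible sets, or \emph{rounds}, as possible. The \emph{congestion} $r:=\max_{e\in E}d(R(e))/b(e)$ is a lower bound on the number of rounds.

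\begin{theorem}\label{thm:rounds}
    Under the NBA, one can partition $R$ in polynomial time into at most $\lceil12r\rceil$ feasible sets, and into at most $\lceil6r\rceil$ feasible sets if the tree is a path.
\end{theorem}

Following the unit-demand coloring algorithm of \cite{CMS07}, we sort the requests on each edge into bins and treat the requests from the root downward. A request then competes for space in only two bins, just as an edge competes at its two endpoints in demand matching. We color the requests by first fit. Maintaining a fractional coloring in this way is a form of Parekh's iterative packing \cite{Par11}.

The danger is that a tiny request can block a color for a large one while using almost no capacity. However, first fit confines tiny requests to the early colors, so the later colors are expensive to block. Color ranges that depend on the size of a request have been used before for multirate Clos networks, by Gao and Hwang \cite{GH97} and by Correa and Goemans \cite{CG07}.

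\subsection{Further Relevant Work}

Nothing in this subsection is needed for the proofs. Garg, Vazirani, and Yannakakis \cite{GVY97} gave a $2$-approximation for trees with unit demands and unit weights. Chekuri, Ene, and Korula \cite{CEK09} gave polylogarithmic approximations for trees without the NBA. On paths there is a polynomial-time approximation scheme \cite{GMW22}, which is not relative to \eqref{eq:lp}; our path results for maximum weight are therefore of interest as bounds on the integrality gap. For stars, Parekh \cite{Par11} showed that the gap is $3$, and Goemans and Pan \cite{GP26} obtained a better ratio from a stronger relaxation.

Iterative relaxation is surveyed in \cite{LRS11}. Rounding in stages with a geometric sum of errors is also an established tool. It appears in the work of Lov\'asz, Spencer, and Vesztergombi \cite{LSV86} on discrepancy, and in that of Skutella \cite{Sku02} on single-source unsplittable flow. Our choice of objective in each phase is an instance of the method of pessimistic estimators \cite{Rag88}.

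\subsection{Organization of This Paper}

\Cref{sec:unit} treats unit demands. \Cref{sec:windows} gives the window algorithm and proves \Cref{thm:general}. \Cref{sec:parametric} chooses its parameter to obtain \Cref{thm:bicriteria,thm:small}. \Cref{sec:greedy} gives the greedy algorithm behind \Cref{thm:nba,thm:rounds}, and \cref{sec:tight} proves \Cref{thm:tight}.

\section{Unit Demands on a Tree}\label{sec:unit}

This section supplies the subroutine for our first algorithm. The results for trees are due to K\"onemann, Parekh, and Pritchard \cite{KPP14}; we prove them in the form that we need.

Fix $c\geq0$. For $W\subseteq E$, $F\subseteq R$, and $u:W\to\ZZ_{\geq0}$, let $\LP(W,F,u)$ denote
$$ \max\left\{c^\T z : z\in[0,1]^F,\ z(F\cap R(e))\leq u(e)\ \ \forall e\in W\right\}. $$

\begin{lemma}[\cite{KPP14}]\label{lem:extreme}
    Suppose that $F\neq\emptyset$ and that $\LP(W,F,u)$ has an extreme point $z$ with $0<z_f<1$ for all $f\in F$. Then $|F\cap R(e)|\leq3$ for some $e\in W$.
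\end{lemma}

\begin{proof}
    No bound on a variable is tight at $z$. Hence there is a set $W'\subseteq W$ of $|F|$ edges whose constraints are tight and linearly independent. Contract all other edges of $T$ to obtain a tree $T'$ with $|F|+1$ vertices. The square constraint matrix has no zero column, so every $f\in F$ gives a path in $T'$ with two distinct ends.

    Suppose that $|F\cap R(e)|\geq4$ for all $e\in W'$. Then at least four paths end at each leaf of $T'$. Consider a vertex of degree two, with edges $e$ and $e'$. The paths ending there form the symmetric difference of $F\cap R(e)$ and $F\cap R(e')$. This set is nonempty by linear independence. It is not a single request $f$, since then $z_f=|u(e)-u(e')|$ would be an integer. So at least two paths end at this vertex.

    Let $n_1$, $n_2$, and $n_3$ count the vertices of $T'$ of degree one, two, and at least three. Every tree has $n_3\leq n_1$. Counting ends of paths gives
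    $$ 2|F|\geq4n_1+2n_2\geq2(n_1+n_2+n_3)=2|F|+2, $$
    a contradiction.
\end{proof}

\begin{lemma}\label{lem:roundable}
    The matrix of a \textsc{UFT} instance is $3$-roundable. A totally unimodular $\{0,1\}$-matrix is $1$-roundable.
\end{lemma}

\begin{proof}
    Given $F$, $p$, and $c$, let $u_0(e):=\lceil p(F\cap R(e))\rceil$. Then $p$ is feasible in $\LP(E,F,u_0)$. If the matrix is totally unimodular, an optimal extreme point of this LP is integral, and its support satisfies \eqref{eq:roundable} with $\gamma=1$.

    For a tree, begin with $S=\emptyset$, $W=E$, and $u=u_0$. While $F\neq\emptyset$, compute an optimal extreme point $z$ of $\LP(W,F,u)$ and perform the first applicable step.
    \begin{enumerate}[itemsep=0pt]
        \item If $z_f=0$ for some $f$, delete $f$ from $F$.
        \item If $z_f=1$ for some $f$, move $f$ from $F$ to $S$, and decrease $u(e)$ by one for each $e\in W\cap P_f$.
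        \item Delete from $W$ an edge $e$ with $|F\cap R(e)|\leq3$, which exists by \Cref{lem:extreme}.
    \end{enumerate}
    There are at most $|R|+|E|$ steps. After each step the restriction of $z$ is still feasible, so the sum of $c(S)$ and the LP optimum never decreases. Thus $c(S)\geq c^\T p$ at the end.

    As long as $e\in W$, we have $|S\cap R(e)|+u(e)=u_0(e)$ and $u(e)\geq0$. Suppose that $e$ is deleted in step~3. If $F\cap R(e)=\emptyset$, no further request through $e$ enters $S$. Otherwise $u(e)\geq1$, because $z$ is positive and $u(e)$ is an integer, and at most three further requests through $e$ enter $S$. In all cases the final set satisfies $|S\cap R(e)|\leq u_0(e)+2$, which gives \eqref{eq:roundable} with $\gamma=3$.
\end{proof}

\section{The Window Rounding Algorithm}\label{sec:windows}

We now prove \Cref{thm:general}. For $f\in R$, let $D_f$ be the largest number of the form $(3/2)^j$, with $j\in\ZZ$, that is at most $d(f)$. Then
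\begin{equation}\label{eq:D}
    \frac23\,d(f)<D_f\leq d(f),\qquad\text{and so}\qquad\frac{d(f)-D_f}{D_f}<\frac12.
\end{equation}
For a flow value $y\in[0,d(f)]$, define
$$ \ell_f(y):=\begin{cases}0&\text{if }y\leq d(f)/2,\\ d(f)-D_f&\text{otherwise},\end{cases}\qquad\qquad p_f(y):=\frac{y-\ell_f(y)}{D_f}. $$
The \emph{window} of $y$ is $[\ell_f(y),\ell_f(y)+D_f]$. It lies in $[0,d(f)]$, and it contains $y$ because $D_f>d(f)/2$. In particular, $p_f(y)\in[0,1]$.

We also need an estimate of the fraction of $w(f)$ that can be collected when the flow is $y$ and $s$ phases remain. Let $\varphi_f(y):=\min\{y,d(f)-y\}/d(f)$, and define
$$ U_f^0(y):=\begin{cases}1&\text{if }y=d(f),\\0&\text{otherwise},\end{cases}\qquad\qquad U_f^s(y):=\frac{y}{d(f)}-2^{1-s}\varphi_f(y)\quad\text{for }s\geq1. $$
Each $U_f^s$ is nondecreasing, since the slope of $\varphi_f$ is $\pm1/d(f)$. Moreover, $U_f^s(0)=0$ and $U_f^s(d(f))=1$ for all $s\geq0$. The procedure is given in \Cref{alg:windows}.

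\begin{algorithm}[ht]
    \caption{Window rounding for a $\gamma$-roundable matrix.}
    \label{alg:windows}
    \KwIn{the matrix $A$, demands $d$, weights $w$, a vector $x\in[0,1]^R$, and $t\geq1$.}
    \KwOut{$M\subseteq R$.}
    $y_f\leftarrow x_fd(f)$ for all $f\in R$.\\
    \For{$s=t,t-1,\ldots,1$}{
        \ForEach{$D\in\{D_f:f\in R\}$}{
            $F\leftarrow\{f\in R:D_f=D,\ 0<y_f<d(f)\}$.\\
            \ForEach{$f\in F$}{
                $\ell_f\leftarrow\ell_f(y_f)$, \ $p_f\leftarrow p_f(y_f)$, \ $c_f\leftarrow w(f)\left(U_f^{s-1}(\ell_f+D)-U_f^{s-1}(\ell_f)\right)$.
            }
            Find $S\subseteq F$ satisfying \eqref{eq:roundable} for $F$, $p$, and $c$.\\
            $y_f\leftarrow\ell_f+D$ for $f\in S$, and $y_f\leftarrow\ell_f$ for $f\in F\setminus S$.
        }
    }
    \Return{$M:=\{f\in R:y_f=d(f)\}$}
\end{algorithm}

We call one iteration of the outer loop a \emph{phase}. For $s\in\{0,\ldots,t\}$, let $y^{(s)}$ be the vector $y$ when $s$ phases remain. Each request is updated at most once in a phase.

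\begin{lemma}\label{lem:polytime}
    \Cref{alg:windows} runs in time polynomial in $t$ and the input size.
\end{lemma}

\begin{proof}
    The algorithm makes at most $t|R|$ calls to the unit-demand subroutine. These calls are valid, since $p\in[0,1]^F$ and since $c\geq0$ by the monotonicity of $U_f^{s-1}$. Each $D_f$ has polynomial encoding length, and $y_f$ always lies in $\{x_fd(f),\,0,\,D_f,\,d(f)-D_f,\,d(f)\}$. So all numbers have polynomial encoding length.
\end{proof}

\begin{lemma}\label{lem:capacity}
    The output satisfies $d(M\cap R(e))\leq\sum_{f\in R(e)}x_fd(f)+3\gamma t\cdot d_{\max}(e)$ for all $e\in E$.
\end{lemma}

\begin{proof}
    Fix $e\in E$. Before the update for a value $D$, each $f\in F$ has $y_f=\ell_f+p_fD$. Hence the update changes $y(R(e))$ by
    $$ D\cdot\bigl(|S\cap R(e)|-p(F\cap R(e))\bigr)\leq\gamma D. $$
    The change is zero unless some $f\in R(e)$ has $D_f=D$, in which case $D\leq d_{\max}(e)$. Distinct powers of $3/2$ that are at most $d_{\max}(e)$ sum to at most $3d_{\max}(e)$. So one phase increases $y(R(e))$ by at most $3\gamma d_{\max}(e)$. The claim follows because $d(M\cap R(e))\leq y^{(0)}(R(e))$.
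\end{proof}

The weight analysis rests on the next lemma. It says that an unbiased move to the ends of the window makes up for having one phase fewer.

\begin{lemma}\label{lem:window}
    Let $f\in R$, $y\in[0,d(f)]$, and $s\geq1$. With $\ell:=\ell_f(y)$ and $p:=p_f(y)$,
    $$ (1-p)\,U_f^{s-1}(\ell)+p\,U_f^{s-1}(\ell+D_f)\geq U_f^s(y). $$
\end{lemma}

\begin{proof}
    Write $d:=d(f)$, $D:=D_f$, and $\rho:=\min\{y,d-y\}$. Let $Y$ be the random variable that equals $\ell+D$ with probability $p$ and $\ell$ otherwise. Then $\mathbb E[Y]=y$, and we must show that $\mathbb E[U_f^{s-1}(Y)]\geq U_f^s(y)$.

    One end of the window is $0$ or $d$, and its distance from $y$ is $\rho$. Therefore $Y$ equals the other end with probability $\rho/D$. The function $\varphi_f$ vanishes at the first end. At the other end it equals $(d-D)/d$, because $D>d/2$. By \eqref{eq:D},
    $$ \mathbb E[\varphi_f(Y)]=\frac\rho D\cdot\frac{d-D}d=\varphi_f(y)\cdot\frac{d-D}D\leq\frac{\varphi_f(y)}2. $$
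    For $s\geq2$, this gives
    $$ \mathbb E[U_f^{s-1}(Y)]=\frac yd-2^{2-s}\,\mathbb E[\varphi_f(Y)]\geq\frac yd-2^{1-s}\varphi_f(y)=U_f^s(y). $$
    Now let $s=1$. If $y\leq d/2$, then $U_f^1(y)=0$ and there is nothing to prove. Otherwise the window is $[d-D,d]$, and
    $$ \mathbb E[U_f^0(Y)]=\Pr[Y=d]=1-\frac\rho D\geq1-\frac{2\rho}d=U_f^1(y).\qedhere $$
\end{proof}

\begin{lemma}\label{lem:weight}
    The output satisfies $w(M)\geq(1-2^{1-t})\,w^\T x$.
\end{lemma}

\begin{proof}
    Let $\Phi_s:=\sum_{f\in R}w(f)U_f^s(y_f^{(s)})$. We show that $\Phi_{s-1}\geq\Phi_s$ for all $s\in\{1,\ldots,t\}$. A request with $y_f^{(s)}\in\{0,d(f)\}$ is not updated and contributes equally to both sums. The other requests are partitioned into the sets $F$ of the phase with index $s$. For each of these sets,
    \begin{align*}
        \sum_{f\in F}w(f)U_f^{s-1}(y_f^{(s-1)})&=\sum_{f\in F}w(f)U_f^{s-1}(\ell_f)+c(S)\\
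        &\geq\sum_{f\in F}w(f)U_f^{s-1}(\ell_f)+c^\T p\\
        &=\sum_{f\in F}w(f)\left((1-p_f)U_f^{s-1}(\ell_f)+p_fU_f^{s-1}(\ell_f+D_f)\right)\\
        &\geq\sum_{f\in F}w(f)U_f^s(y_f^{(s)}),
    \end{align*}
    by \eqref{eq:roundable} and \Cref{lem:window}. Consequently,
    $$ w(M)=\Phi_0\geq\Phi_t=\sum_{f\in R}w(f)\left(x_f-2^{1-t}\min\{x_f,1-x_f\}\right)\geq(1-2^{1-t})\,w^\T x.\qedhere $$
\end{proof}

\Cref{thm:general} follows from \Cref{lem:polytime,lem:capacity,lem:weight}.

\section{Parametric Guarantees}\label{sec:parametric}

Three choices of the number of phases give our guarantees. Throughout this section, the matrix is $\gamma$-roundable and $x^\star$ is an optimal solution to \eqref{eq:lp}.

\begin{corollary}\label{cor:eps}
    For $\varepsilon>0$ and $t:=\lceil\log_2(1+1/\varepsilon)\rceil+1$, there is a $(1+\varepsilon,3\gamma t)$-bicriteria approximation algorithm.
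\end{corollary}

\begin{proof}
    Apply \Cref{thm:general} to $x^\star$, and note that $1-2^{1-t}\geq1/(1+\varepsilon)$.
\end{proof}

\begin{corollary}\label{cor:exact}
    For $t:=\lceil\log_2|R|\rceil+1$, there is a $(1,3\gamma t+2)$-bicriteria approximation algorithm.
\end{corollary}

\begin{proof}
    If $\sum_{f\in R}(1-x_f^\star)<1$, return $R$; its load on any edge $e$ is at most $b(e)+d_{\max}(e)$. Otherwise, list the requests by nonincreasing weight, and let $H$ be the shortest prefix with $\sum_{f\in H}(1-x_f^\star)\geq1$. This sum is less than $2$. Let $\omega$ be the smallest weight in $H$. Raising $x_f^\star$ to $1$ for all $f\in H$ gains weight at least $\omega$ and adds at most $2d_{\max}(e)$ to the load of $e$.

    Apply \Cref{thm:general} to the restriction of $x^\star$ to $R\setminus H$, obtaining a set $M$. All weights outside $H$ are at most $\omega$, so this step loses weight at most $2^{1-t}|R|\,\omega\leq\omega$. Hence $H\cup M$ has the required weight and loads.
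\end{proof}

\begin{corollary}\label{cor:small}
    Let the instance be $\delta$-small with $\delta\leq1/2$, and let $t:=\lceil\log_2(1/\delta)\rceil+1$. One can find in polynomial time a feasible set of weight at least $(1-(3\gamma t+1)\delta)\,w^\T x^\star$.
\end{corollary}

\begin{proof}
    If $3\gamma t\delta\geq1$, return the empty set. Otherwise apply \Cref{thm:general} to $(1-3\gamma t\delta)x^\star$. Since $d_{\max}(e)\leq\delta b(e)$, the output has load at most $(1-3\gamma t\delta)b(e)+3\gamma t\delta b(e)=b(e)$ on each edge $e$. Since $2^{1-t}\leq\delta$, its weight is at least $(1-\delta)(1-3\gamma t\delta)\,w^\T x^\star$, which is at least the claimed bound.
\end{proof}

In view of \Cref{lem:roundable}, \Cref{cor:eps,cor:exact} give \Cref{thm:bicriteria}, and \Cref{cor:small} gives \Cref{thm:small}.

\section{Greedy Algorithm}\label{sec:greedy}

In this section we assume the NBA. After scaling, we have $d(f)\leq1\leq b(e)$ for all $f\in R$ and $e\in E$. Root $T$ at a leaf. The \emph{apex} of a request is the vertex of its path that is closest to the root, and its \emph{top edges} are the edges of its path incident to the apex. Let $k:=1$ if $T$ is a path and $k:=2$ otherwise. Every request then has at most $k$ top edges.

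Fix a feasible solution $x$ to \eqref{eq:lp}, and define the \emph{volume} of $S\subseteq R$ by $\vol(S):=\sum_{f\in S}x_fd(f)$. We first replace the capacity constraints by a nested family of constraints of unit capacity. The construction adapts the bins of \cite{CMS07} to volumes.

\begin{lemma}\label{lem:bins}
    One can partition each set $R(e)$, in polynomial time, into nonempty sets called the \emph{bins of $e$}, with the following properties.
    \begin{enumerate}[label=(\roman*),itemsep=0pt]
        \item Every bin has volume less than $2$.
        \item The edge $e$ has at most $b(e)$ bins.
        \item If $e'$ is a child edge of $e$ and $B'$ is a bin of $e'$, then $B'\cap R(e)$ lies within a single bin of $e$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Process the edges from the bottom up. A request in $R(e)$ either ends at the lower endpoint of $e$ or continues along exactly one child edge. Start with a singleton for each request of the first kind, and with the nonempty sets $B'\cap R(e)$, where $B'$ is a bin of a child edge. These sets partition $R(e)$ and have volume less than $2$. As long as two of the sets have total volume less than $2$, merge them.

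    The resulting partition satisfies (i) and (iii). Let $q$ be its number of bins. If $q\leq1$, then $q\leq b(e)$. If $q\geq2$, any two bins have total volume at least $2$. Averaging over all pairs gives $q\leq\vol(R(e))\leq b(e)$.
\end{proof}

Call $M\subseteq R$ \emph{safe} if $d(M\cap B)\leq1$ for every bin $B$. By (ii), a safe set is feasible. The \emph{top bins} of a request $f$ are the bins of its top edges that contain $f$. We say that $f$ \emph{fits} in $M$ if $d(M\cap B)+d(f)\leq1$ for each top bin $B$ of $f$.

\begin{lemma}\label{lem:top}
    Let $M$ be safe, and suppose that no request in $M$ has a deeper apex than $f$. If $f$ fits in $M$, then $M\cup\{f\}$ is safe.
\end{lemma}

\begin{proof}
    Let $B$ be a bin containing $f$, belonging to an edge $e\in P_f$. Let $e^\star$ be the top edge of $f$ that is equal to or above $e$, and let $B^\star$ be the bin of $e^\star$ that contains $f$. Consider $g\in M\cap B$. The apexes of $f$ and $g$ both lie above $e$, and the apex of $g$ is no deeper than that of $f$. Hence $P_g$ contains all edges from $e$ up to $e^\star$. Applying (iii) along these edges shows that $g\in B^\star$. Thus $d(M\cap B)+d(f)\leq d(M\cap B^\star)+d(f)\leq1$.
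\end{proof}

\Cref{alg:greedy} uses a continuum of colors $\tau\geq0$, and gives each request $f$ the earliest available colors of total length $x_f$. We write $|I|$ for the length of a finite union of intervals $I$.

\begin{algorithm}[ht]
    \caption{First fit for \textsc{UFT} under the no-bottleneck assumption.}
    \label{alg:greedy}
    \KwIn{a scaled instance as above, and a feasible solution $x$ to \eqref{eq:lp}.}
    \KwOut{$M\subseteq R$.}
    Construct the bins of \Cref{lem:bins}, and set $M_\tau\leftarrow\emptyset$ for all $\tau\geq0$.\\
    \ForEach{$f\in R$, in nondecreasing order of the depth of the apex}{
        $J\leftarrow\{\tau\geq0:f\text{ fits in }M_\tau\}$.\\
        $I_f\leftarrow J\cap[0,\sigma)$, where $\sigma\geq0$ is smallest such that $|J\cap[0,\sigma)|=x_f$.\\
        $M_\tau\leftarrow M_\tau\cup\{f\}$ for all $\tau\in I_f$.
    }
    \Return{a set $M_\tau$ of maximum weight}
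\end{algorithm}

The map $\tau\mapsto M_\tau$ is piecewise constant, and $J$ contains all large $\tau$, so $\sigma$ exists. Each request creates at most one new breakpoint, and every breakpoint is an integer combination of the entries of $x$. Hence the algorithm runs in polynomial time. By \Cref{lem:top}, every $M_\tau$ is safe, and therefore feasible.

It remains to bound the colors that are used. For $a\in\{0,1\}$, define $\theta_a:[0,1]\to\mathbb R$ by
$$ \theta_a(s):=\begin{cases}\dfrac{2k+a\,(1-(k+1)s)^+}{1-s}&\text{if }s\leq\frac12,\\[2.5ex] 4k+\displaystyle\int_{1/2}^s\frac{\theta_a(1-u)}u\,du&\text{if }s>\frac12.\end{cases} $$
The case $a=1$ serves \Cref{thm:nba}, and the case $a=0$ serves \Cref{thm:rounds}. On $[0,1/2]$ we have $\theta_0(s)=2k/(1-s)$ and $\theta_1(s)=\max\{2k/(1-s),\,k+1+k/(1-s)\}$, and both equal $4k$ at $s=1/2$. So each $\theta_a$ is continuous and strictly increasing. Integration gives $\theta_0(1)=4k+\int_{1/2}^12k\,u^{-2}\,du=6k$, and
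\begin{equation}\label{eq:theta}
    \theta_1(1)=6k+\int_{k/(k+1)}^1\frac{(k+1)u-k}{u^2}\,du=6k-1+(k+1)\ln\frac{k+1}k.
\end{equation}
The last value is $5+2\ln2$ for $k=1$ and $11+3\ln(3/2)$ for $k=2$.

We will show that a request of demand $s$ uses only colors below $\theta_a(s)$. A request of color $\tau\in[0,\theta_a(1)]$ then has demand at least
$$ m_a(\tau):=\min\{u\in[0,1]:\theta_a(u)\geq\tau\}. $$
A bin that blocks the color $\tau$ for a request of demand $s$ must be nonempty in that color and must hold more than $1-s$. So it holds at least
$$ h_{a,s}(\tau):=\max\{1-s,\,m_a(\tau)\}. $$
On $[0,\theta_a(s)]$, the function $h_{a,s}$ is nondecreasing, with first value $1-s$ and last value $\max\{1-s,s\}$. We chose $\theta_a$ so that the following identity holds.

\begin{lemma}\label{lem:integral}
    For $a\in\{0,1\}$ and $s\in(0,1]$,
    $$ \int_0^{\theta_a(s)}h_{a,s}(\tau)\,d\tau=2k+a\,(1-(k+1)s)^+. $$
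\end{lemma}

\begin{proof}
    If $s\leq1/2$, the integrand equals $1-s$, and the identity is the definition of $\theta_a(s)$. Let $s\geq1/2$, so that the right side is $2k$. For $\tau\leq\theta_a(s)$, the difference $s-h_{a,s}(\tau)$ is the length of $\{u\in[1-s,s]:m_a(\tau)\leq u\}$. Also, $m_a(\tau)\leq u$ if and only if $\tau\leq\theta_a(u)$. Exchanging the order of integration shows that the left side equals
    $$ s\,\theta_a(s)-\int_{1-s}^s\theta_a(u)\,du. $$
    This is $2k$ at $s=1/2$. For $s>1/2$ its derivative is $s\,\theta_a'(s)-\theta_a(1-s)=0$.
\end{proof}

\begin{lemma}\label{lem:range}
    In \Cref{alg:greedy}, we have $I_f\subseteq[0,\theta_1(d(f)))$ for all $f\in R$.
\end{lemma}

\begin{proof}
    Consider the moment when $f$ is processed, and assume the claim for all earlier requests. Let $s:=d(f)$, and let $Z:=[0,\theta_1(s))\setminus J$ be the set of blocked colors. The claim holds for $f$ if $|J\cap[0,\theta_1(s))|\geq x_f$, so suppose that this length is less than $x_f$.

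    For $\tau\in Z$, some top bin $B$ of $f$ has $d(M_\tau\cap B)>1-s\geq0$. Thus $M_\tau\cap B$ contains an earlier request $g$. By induction $\tau<\theta_1(d(g))$, so $d(g)\geq m_1(\tau)$. It follows that $d(M_\tau\cap B)\geq h_{1,s}(\tau)$.

    Each earlier request $g$ holds colors of total length $x_g$, and each top bin $B$ contains $f$, which has no colors yet. Hence $\int_0^\infty d(M_\tau\cap B)\,d\tau\leq\vol(B)-x_fs<2-x_fs$. Summing over the at most $k$ top bins gives
    $$ \int_Zh_{1,s}(\tau)\,d\tau<2k-kx_fs. $$
    On the other hand, \Cref{lem:integral} and our supposition give
    $$ \int_Zh_{1,s}(\tau)\,d\tau\geq2k+(1-(k+1)s)^+-x_f\max\{1-s,s\}. $$
    Together, these imply
    $$ (1-(k+1)s)^+<x_f\cdot\max\{1-(k+1)s,\ (1-k)s\}. $$
    This is impossible, since $0\leq x_f\leq1$ and $(1-k)s\leq0$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:nba}]
    Run \Cref{alg:greedy} on an optimal solution $x$, and let $M$ be its output. By \Cref{lem:range},
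    $$ w^\T x=\sum_{f\in R}w(f)\,|I_f|=\int_0^{\theta_1(1)}w(M_\tau)\,d\tau\leq\theta_1(1)\,w(M). $$
    The theorem follows from \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:rounds}]
    If $r\leq1$, then $R$ itself is feasible, so let $r>1$. The vector with $x_f:=1/r$ for all $f$ is feasible in \eqref{eq:lp}. Construct its bins; each satisfies $d(B)<2r$. Start with empty sets $M_1,M_2,\ldots$, process the requests in the order of \Cref{alg:greedy}, and add each request to the first set in which it fits. By \Cref{lem:top}, all sets remain safe.

    We show by induction that $f$ is added to a set of index at most $\lceil r\theta_0(d(f))\rceil$. This suffices, as $\theta_0(1)=6k$. Let $s:=d(f)$ and $C:=\lceil r\theta_0(s)\rceil$, and suppose that $f$ fits in none of $M_1,\ldots,M_C$. Let $h$ be the function $h_{0,s}$ on $[0,\theta_0(s)]$, extended by the constant $\max\{1-s,s\}$ to the right of this interval.

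    Let $i\leq C$. By induction, every $g\in M_i$ satisfies $(i-1)/r<\theta_0(d(g))$, and so $d(g)\geq m_0((i-1)/r)$. As before, some top bin $B$ of $f$ therefore has $d(M_i\cap B)\geq h((i-1)/r)$. Each top bin holds less than $2r-s$ of demand besides $f$. Hence
    $$ \sum_{i=1}^Ch\left(\frac{i-1}r\right)<k(2r-s)\leq2kr-s. $$
    However, $h$ is nondecreasing, and $h(C/r)-h(0)=(2s-1)^+\leq s$. By \Cref{lem:integral},
    $$ \sum_{i=1}^Ch\left(\frac{i-1}r\right)\geq\sum_{i=1}^Ch\left(\frac ir\right)-s\geq r\int_0^{\theta_0(s)}h(\tau)\,d\tau-s=2kr-s, $$
    a contradiction.
\end{proof}

\section{Tightness Result}\label{sec:tight}

The lower bound comes from a version of the triangle instance for demand matching \cite{SV07} with parallel requests.

\begin{lemma}\label{lem:star}
    Let $q\geq1$ be an odd integer, and let $\eta\in(0,1)$ be rational. There is a $(1/q)$-small \textsc{UFT} instance satisfying the NBA whose integrality gap is at least $3(q+1-\eta)/(3q-1)$.
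\end{lemma}

\begin{proof}
    Take a star with three leaves, and give each edge capacity $q+1-\eta$. Join each pair of leaves by $(q+1)/2$ requests of unit demand and unit weight. The instance is $(1/q)$-small and satisfies the NBA.

    Each edge is used by $q+1$ requests. So setting $x_f:=1-\eta/(q+1)$ for all $f$ gives a feasible solution to \eqref{eq:lp}, of value $3(q+1-\eta)/2$. A feasible set uses each edge at most $q$ times, and each request uses two edges. Its weight is therefore at most $\lfloor3q/2\rfloor=(3q-1)/2$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:tight}]
    Let $q$ be the smallest odd integer with $q\geq1/\delta$, so that $q<1/\delta+2$. The instances of \Cref{lem:star} are $\delta$-small. As $\eta\to0$, the lower bound on their gap tends to
    $$ 1+\frac4{3q-1}>1+\frac{4\delta}{3+5\delta}\geq1+\frac\delta2.\qedhere $$
\end{proof}

For $q=1$, \Cref{lem:star} recovers the lower bound of $3$ under the NBA in \Cref{tab:summary}.

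\end{document}
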